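# Optimal Option Pricing from Cumulants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Edgeworth expansion corrects the Black–Scholes price for skewness and kurtosis. The corrected density can be negative, however, and the series breaks down for the exponential tails of common market models. We replace the expansion by a Gauss quadrature of the cumulants. This gives an explicit price that uses any odd number $N$ of cumulants, is free of arbitrage across strikes and maturities, and is generated by a simple jump-diffusion. It reduces to the Edgeworth price when the non-gaussian corrections are small. For Lévy returns with exponential tails, its worst-case error is at most twice that of the best possible rule based on the same data. When the returns have a gaussian component, we find this error up to a constant factor: it is $L^{-5}e^{-\gamma(L^2+2L)}$, with explicit $L\sim\log N$ and $\gamma$. For returns that need not be infinitely divisible, a finite sum of Black–Scholes prices is optimal in the same sense, with $L^{-3}$ in place of $L^{-5}$.

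## 1. Introduction

A European call with strike $K$ and maturity $T$ pays $(S_T-K)_+$, where $S_t$ is the price of an asset. Write $S_t=S_0e^{rt+X_t}$, with $r$ the interest rate. Under the pricing measure $Ee^{X_t}=1$, and the call is worth $C=e^{-rT}E(S_T-K)_+$. If $X_T$ is gaussian with variance $s^2$, one obtains the Black–Scholes formula [1]
$$
C^{\rm BS}(S_0,s)=S_0\,\mathcal N\!\left(-\frac ks+\frac s2\right)-Ke^{-rT}\mathcal N\!\left(-\frac ks-\frac s2\right),\qquad k=\log\frac{Ke^{-rT}}{S_0},
$$
where $\mathcal N$ is the normal distribution function.

Market returns are skewed and heavy-tailed, and this shows up as a volatility smile. Following Jarrow and Rudd [2], Balieiro Filho and Rosenfeld [3] modelled $X_T$ by an Edgeworth density with variance $v$, skewness $\xi$ and kurtosis $\kappa$. Their closed-form price $C^{\rm Edge}$ corresponds to the transform
$$
\Phi^{\rm Edge}(z)=e^{vz(z-1)/2}\frac{P(z)}{P(1)^z},\qquad
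P(z)=1+\frac{\xi v^{3/2}}6z^3+\frac{(\kappa-3)v^2}{24}z^4+\frac{\xi^2v^3}{72}z^6 \tag{1}
$$
in place of $\Phi(z)=Ee^{zX_T}$. The density is positive only in a small region of $(\xi,\kappa)$, and the price comes with no error estimate. They also asked for a microscopic process behind the distribution, on which Monte Carlo pricing could be based.

Later work restored positivity by constraining, squaring or exponentiating the expansion [4–6]. Heston and Rossi [7] showed that the Hermite series diverges for fat tails and gave a convergent series of logistic polynomials. Other reference densities are used in [8]. Hackmann and Kuznetsov [9] matched arbitrarily many cumulants of a Lévy process with completely monotone jumps, using a Gauss quadrature, and proved geometric convergence of the Laplace exponent on compact sets. Moment matching of Lévy measures is used for simulation in [10], and Gauss quadrature of gaussian mixtures in [11].

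The closest optimality result is due to Do and Dao [12]. They found the exact order of the error in recovering a gaussian mixture on the line from $N$ moments, when the mixing law has *gaussian* tails. The rate is then geometric. Their hypothesis excludes the exponential tails of the usual option pricing models, for which we know of no determination of the optimal error.

In this paper we determine that error and attain it with an explicit arbitrage-free price. Section 2 describes the quadrature. Section 3 gives the price and the process, and shows optimality within a factor of two. Section 4 recovers the formula of [3] as a limit. Section 5 proves the main result, the exact order of the error. Section 6 removes the Lévy assumption, and Section 7 concludes.

## 2. Gauss quadrature of the cumulants

The Edgeworth expansion describes sums of independent, identically distributed returns. In continuous time this means that $X$ is a Lévy process, with $Ee^{zX_t}=e^{t\psi(z)}$. We write
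$$
\psi(z)=\frac{\sigma^2}2z(z-1)+\int\frac{e^{zy}-1-z(e^y-1)}{y^2}\,\Lambda(dy). \tag{2}
$$
Away from the origin, the finite positive measure $\Lambda$ is $y^2$ times the Lévy measure. The integrand equals $z(z-1)/2$ at $y=0$, so an atom there is additional Brownian variance. Thus $\sigma\ge0$ need only be a known lower bound for the diffusive volatility. Since $\psi(0)=\psi(1)=0$, the discounted price is a martingale.

Fix $a>1$, $b>0$ and $M>0$. For a signed measure $\Delta$ put
$$
\|\Delta\|=\int\rho\,d|\Delta|,\qquad \rho(y)=e^{ay}+e^{-by}.
$$
Let $\mathcal L$ be the class of processes (2) with the given $\sigma$ and with $\|\Lambda\|\le M$. A Lévy model belongs to such a class as soon as $S_T$ has a finite moment of some order above one and of some negative order. This covers the usual Merton, Kou, variance gamma, NIG and CGMY models.

Put $s^2=\sigma^2T$. For $z=x+iu$ in the strip $-b\le x\le a$, equation (2) gives $\operatorname{Re}\psi(z)\le\psi(x)-\sigma^2u^2/2$. Hence, uniformly over $\mathcal L$,
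$$
|\Phi(z)|\le\Phi(x)\,e^{-s^2u^2/2}\lesssim e^{-s^2u^2/2}. \tag{3}
$$
Here $\lesssim$ means inequality up to a constant factor, and $\asymp$ means that it holds in both directions.

Since $\psi''(z)=\sigma^2+\int e^{zy}\Lambda(dy)$, the cumulants $\kappa_j$ of $X_1$ determine the moments $\mu_j$ of $\Lambda$:
$$
\mu_0=\kappa_2-\sigma^2,\qquad \mu_j=\kappa_{j+2}\quad(j\ge1).
$$

We recall the $m$-point Gauss rule $\Lambda_m=\sum_ip_i\delta_{y_i}$ [13]. If $\Lambda$ has at most $m$ points of support, then $\Lambda_m=\Lambda$. Otherwise the nodes $y_i$ are the zeros of
$$
\det\begin{pmatrix}\mu_0&\cdots&\mu_m\\ \vdots&&\vdots\\ \mu_{m-1}&\cdots&\mu_{2m-1}\\ 1&\cdots&y^m\end{pmatrix},
$$
and the weights solve $\sum_ip_iy_i^j=\mu_j$ for $0\le j<m$. The nodes are real and distinct, and the weights are positive. The rule is determined by $\mu_0,\dots,\mu_{2m-1}$ and reproduces all of these moments.

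We also need the classical fact that the rule underestimates functions with a nonnegative derivative of order $2m$. Let $q$ be the polynomial of degree less than $2m$ that agrees with $\rho$ and $\rho'$ at the nodes. As $\rho^{(2m)}>0$, the interpolation remainder gives $q\le\rho$ on the whole line. Therefore
$$
\|\Lambda_m\|=\int q\,d\Lambda_m=\int q\,d\Lambda\le\|\Lambda\|. \tag{4}
$$

## 3. Option pricing with the Gauss quadrature

Replace $\Lambda$ by $\Lambda_m$ in (2). Put $\hat\sigma^2=\sigma^2+\Lambda_m(\{0\})$, and put $\ell_i=p_i/y_i^2$ for the nonzero nodes. The resulting process is
$$
X^{(m)}_t=\hat\sigma B_t-\frac{\hat\sigma^2t}2+\sum_{y_i\ne0}\Big(y_i\Pi_i(t)-\ell_it(e^{y_i}-1)\Big), \tag{5}
$$
where $B$ is a Brownian motion and the $\Pi_i$ are Poisson processes with rates $\ell_i$, all independent. It can be simulated exactly. Conditioning on the numbers of jumps, as in Merton's model [14], gives the price
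$$
C_m=\sum_{(n_i)\ge0}\ \prod_i\frac{e^{-\ell_iT}(\ell_iT)^{n_i}}{n_i!}\;
C^{\rm BS}\!\Big(S_0\,e^{\sum_i[n_iy_i-\ell_iT(e^{y_i}-1)]},\ \hat\sigma\sqrt T\Big), \tag{6}
$$
with $i$ ranging over the nonzero nodes. Any real nodes and positive weights define a valid model, so there is no positivity region to check.

For example, the three parameters of [3] are matched by a single jump size whenever $\kappa-3>\xi^2>0$. One takes
$$
y_1=\sqrt v\,\frac{\kappa-3}{\xi},\qquad \ell_1T=\frac{\xi^4}{(\kappa-3)^3},\qquad \sigma^2T=v\Big(1-\frac{\xi^2}{\kappa-3}\Big).
$$
Two opposite nodes handle $\xi=0$, $\kappa>3$. The kurtosis can thus be arbitrarily large. By Cauchy–Schwarz, $\kappa-3\ge\xi^2$ is necessary for any Lévy process.

To compare (6) with other formulas, define the optimal error
$$
R_N=\inf_{\mathcal P}\ \sup_{X\in\mathcal L}\big|C-\mathcal P(\kappa_2,\dots,\kappa_N)\big|. \tag{7}
$$
The infimum is over all functions $\mathcal P$. They may depend on the contract and on $\sigma,a,b,M$, and they need not be computable or free of arbitrage.

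**Theorem 1.** *Let $N=2m+1$. The prices (6) are free of arbitrage across all strikes and maturities, and $X^{(m)}$ has the cumulants $\kappa_2,\dots,\kappa_N$. For every $X\in\mathcal L$, $K$ and $T$,*
$$|C-C_m|\le2R_N .$$

*Proof.* The prices are expectations for the single positive martingale $e^{X^{(m)}}$, and the cumulants match by construction. By (4), $X^{(m)}\in\mathcal L$. Any rule $\mathcal P$ assigns the same number to $X$ and $X^{(m)}$, so it errs by at least $|C-C_m|/2$ on one of them. ∎

The last step is the usual argument for interpolatory methods in optimal recovery [15]. It applies equally to path-dependent contracts. Formula (6) does not involve $a,b,M$, so it is optimal within a factor of two for all these classes at once.

We shall estimate price differences with the inversion formula of Lewis [16]. For $0<\operatorname{Re}z<1$ we have $\int\min(e^y,1)e^{-zy}dy=1/(z(1-z))$. So two laws, possibly signed, with $\Phi_i(0)=\Phi_i(1)=1$ have call prices satisfying
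$$
C^{(1)}-C^{(2)}=\frac{S_0}{2\pi}\int_{-\infty}^{\infty}\frac{\Phi_1(z)-\Phi_2(z)}{z(z-1)}\,e^{(1-z)k}\,du,\qquad z=x+iu. \tag{8}
$$
The singularities at $0$ and $1$ are removable. If the transforms are bounded on the strip, any $x\in(-b,a)$ may therefore be used.

For two processes in $\mathcal L$, put $F(z)=\int e^{zy}(\Lambda^{(1)}-\Lambda^{(2)})(dy)$ and $D=\psi_1-\psi_2$. Then $D''=F$ and $D(0)=D(1)=0$. Together with (3) and $|e^A-e^B|\le|A-B|\max(|e^A|,|e^B|)$, this gives
$$
D(z)=\int_0^z(z-\zeta)F(\zeta)\,d\zeta-z\int_0^1(1-\zeta)F(\zeta)\,d\zeta,\qquad
|\Phi_1-\Phi_2|\lesssim e^{-s^2u^2/2}|D|. \tag{9}
$$

## 4. Edgeworth limit

No Lévy process has a non-gaussian Edgeworth law exactly. The transform (1) is entire and has zeros, whereas an entire transform of an infinitely divisible law has the form $e^{T\psi}$. We now show that (5) reproduces the Edgeworth price to the accuracy of the expansion itself.

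Replace $\Lambda$ by its image $\Lambda^\varepsilon$ under $y\mapsto\varepsilon y$. This multiplies $\kappa_j$ by $\varepsilon^{j-2}$ for $j\ge2$. For $\varepsilon=n^{-1/2}$ the new return is, up to a constant, the normalized sum of $n$ independent copies of the old one. This is the setting of the Edgeworth expansion.

**Theorem 2.** *Fix $\Lambda$, $\sigma>0$, $T$ and $m$. As $\varepsilon\to0$, uniformly in $K$,*
$$
|C-C_m|\lesssim\sqrt{S_0K}\,\varepsilon^{2m},\qquad |C-C^{\rm Edge}|\lesssim\sqrt{S_0K}\,\varepsilon^3 .
$$
*In particular, for $m\ge2$ the formula of [3] agrees with (6) through second order in $\varepsilon$.*

*Proof.* We use (8) with $x=1/2$. The Gauss rule commutes with scaling. If $F$ belongs to the pair $(\Lambda,\Lambda_m)$, then $F(\varepsilon\zeta)$ belongs to the scaled pair. The first $2m$ moments of $\Lambda-\Lambda_m$ vanish, so Taylor's theorem gives $|F(\varepsilon\zeta)|\lesssim(\varepsilon|\zeta|)^{2m}$ for $0\le\operatorname{Re}\zeta\le1$. By (9), $|D(z)|\lesssim\varepsilon^{2m}|z|^{2m+2}$ on the contour. The first bound follows.

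For the second, write $\Phi(z)=\exp\big(vz(z-1)/2+Q(z)-zQ(1)\big)$, where
$$
Q(z)=T\int\frac{e^{zy}-1-zy-z^2y^2/2}{y^2}\,\Lambda^\varepsilon(dy).
$$
On the contour and at $z=1$, Taylor's theorem shows that $Q=O(\varepsilon|z|^3)$. It also shows that $Q$ differs from the cubic term of $P$ by $O(\varepsilon^2|z|^4)$, and from the sum of the cubic and quartic terms by $O(\varepsilon^3|z|^5)$. Expanding $e^Q$ to second order yields
$$|e^Q-P|\lesssim\varepsilon^3|z|^9\max(1,|e^Q|).$$
In particular $Q(1)-\log P(1)=O(\varepsilon^3)$. By (3) and $v\ge s^2$, we have $|e^{vz(z-1)/2}|\max(1,|e^Q|)\lesssim e^{-s^2u^2/2}$. Hence $|\Phi-\Phi^{\rm Edge}|\lesssim\varepsilon^3|z|^9e^{-s^2u^2/2}$, and (8) finishes the proof. ∎

## 5. Pricing error

We now drop the small parameter and let the number of cumulants grow. Put
$$
\beta=\frac\pi{a+b},\qquad x_0=\frac{a-b}2,\qquad \eta=\cos\beta x_0=\sin\beta b>0 .
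$$
For $s>0$ define $\gamma$, $L>0$ and $\mathcal E_N$ by
$$
\gamma=\frac{s^2(a+b)^2}{2\pi^2},\qquad Le^L=\frac{\eta N}\gamma,\qquad \mathcal E_N=e^{-\gamma(L^2+2L)}. \tag{10}
$$
Then $L=\log N-\log\log N+O(1)$.

**Theorem 3.** *Fix $K$, $T$ and the class $\mathcal L$. If $\sigma>0$, then as $N\to\infty$*
$$R_N\asymp L^{-5}\,\mathcal E_N .$$
*The worst-case error of (6), with $N=2m+1$, has the same order. If $\sigma=0$, both are $O(1/\log N)$.*

So with a gaussian component the error is $\exp(-(\gamma+o(1))\log^2N)$, which is smaller than every power of $N$. The rate $1/\log N$ without smoothing is familiar from polynomial approximation with the weight $e^{-|y|}$ [17]. Complex analysis on a strip is used for that problem in [18].

Throughout the proof $N$ is large, and $\alpha>0$ is a constant that may change from line to line. Constants do not depend on $N$ or on the process.

**A conformal map.** Let
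$$
w(z)=\frac{\sin(\beta z/2)}{\cos(\beta(z-2x_0)/2)} .
$$
This function is analytic for $-2b<\operatorname{Re}z<2a$, and its only zero there is a simple zero at $0$. Direct computation gives
$$
1-|w(x+iu)|^2=\frac{2\eta\cos\beta(x-x_0)}{\cosh\beta u+\cos\beta(x-2x_0)},\qquad
\frac{w'}{w}=\frac{\beta\eta}{\sin\beta(z-x_0)+\sin\beta x_0}. \tag{11}
$$
On the edges $x=a$ and $x=-b$ we therefore have $w(x+it)=e^{i\theta_\pm(t)}$, with
$$
\theta_\pm'(t)=\frac{\beta\eta}{\sin\beta x_0\pm\cosh\beta t}. \tag{12}
$$
On the central line, (11) gives $-\log|w(x_0+iu)|=\operatorname{artanh}(\eta/\cosh\beta u)$, which is $2\eta e^{-\beta u}+O(e^{-3\beta u})$ for large $u$. Set
$$\lambda(u)=2\eta Ne^{-\beta u},\qquad U=\frac{\log N}{2\beta}.$$
Then, uniformly for $u\ge U$,
$$
|w(x_0+iu)|^N=e^{-\lambda(u)+o(1)},\qquad N\frac{d}{du}\arg w(x_0+iu)=O(Ne^{-2\beta u}). \tag{13}
$$
Fix an interval $[x_1,x_2]\subset(-b,a)$ containing $0$, $1$ and $x_0$ in its interior, and let $\mathcal R=\{x_1\le x\le x_2,\ |u|\le U\}$. By (11), $1-|w|^2\gtrsim N^{-1/2}$ on $\mathcal R$, so
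$$
|w|^{N-1}\le e^{-\alpha\sqrt N}\quad\text{on }\mathcal R. \tag{14}
$$

**The dominant frequency.** Let $s>0$, $u_*=L/\beta$ and $\tau=u-u_*$. Then $\lambda(u_*)=2\gamma L$, and
$$
\frac{s^2u^2}2+\lambda(u)=\gamma(L^2+2L)+\frac{s^2\tau^2}2+2\gamma L\,(e^{-\beta\tau}-1+\beta\tau).
$$
The last two terms together are at least $\alpha L\min(\tau^2,|\tau|)$, and they are $O(L\tau^2)$ for $|\tau|\le1$. Since $\lambda(u)=2\gamma Le^{-\beta\tau}$, for each fixed $\nu\ge0$ we get
$$
\int_U^\infty e^{-s^2u^2/2-\lambda(u)}\lambda(u)^{-\nu}du\asymp L^{-\nu-1/2}\mathcal E_N. \tag{15}
$$
All but a fraction $o(1)$ of this integral comes from $|\tau|\le L^{-1/3}$. Terms of size $e^{-\alpha\sqrt N}$ are negligible in comparison.

The first lemma bounds the transform of a measure with vanishing moments. The Schwarz lemma alone would give $e^{-\lambda}$ in part (b). The extra factor $\lambda^{-1/2}$ is needed for the exact order.

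**Lemma 1.** *Let $\|\Delta\|\le2M$, suppose that the moments of $\Delta$ of orders $0,\dots,N-2$ vanish, and put $F(z)=\int e^{zy}\Delta(dy)$. Then*

*(a) $|F|\lesssim e^{-\alpha\sqrt N}$ on $\mathcal R$;*

*(b) $|F(x_0+iu)|\lesssim\lambda(u)^{-1/2}e^{-\lambda(u)}$ for $u\ge U$.*

*Proof.* Put $n=N-1$. The function $F/w^n$ is analytic in the strip, and continuous and bounded on its closure. On the edges its modulus is at most $2M$. By the Phragmén–Lindelöf principle $|F|\le2M|w|^n$, and (14) gives (a).

For (b), let $z=x_0+iu$ and $E(\zeta)=e^{\zeta^2}/\zeta$. Cauchy's formula on the boundary of the strip reads
$$
\frac{F(z)}{w(z)^n}=\frac1{2\pi i}\oint\frac{F(\zeta)}{w(\zeta)^n}\,E(\zeta-z)\,d\zeta .
$$
Insert the definition of $F$ and exchange the integrals. In view of (13), it suffices to prove that, uniformly in real $y$,
$$
\left|\int e^{i(ty-n\theta_\pm(t))}E\Big(\pm\frac{a+b}2+i(t-u)\Big)dt\right|\lesssim\lambda(u)^{-1/2}. \tag{16}
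$$
We use van der Corput's lemma [19]: if $\varphi$ is real and smooth and $|\varphi''|\ge\delta$ on an interval, then on that interval $|\int e^{i\varphi}f|\le8\delta^{-1/2}(\sup|f|+\int|f'|)$.

Split the line into the intervals $[u+j,u+j+1]$, $j\in\mathbb Z$. On the $j$-th interval, the amplitude in (16) and its derivative are $O(e^{-j^2/2})$. If the interval lies in $[1,\infty)$, then (12) gives $n|\theta_\pm''|\gtrsim\lambda(u)e^{-\beta j}$ there. These intervals contribute
$$\lesssim\lambda(u)^{-1/2}\sum_je^{\beta j/2-j^2/2}\lesssim\lambda(u)^{-1/2}.$$
The others lie in $t<2$ and contribute $O(e^{-(u-2)^2})$. For $u\ge U$ this is $O(N^{-1/2})$, and $N^{-1/2}\lesssim\lambda(u)^{-1/2}$. ∎

**Upper bound in Theorem 3.** Take two processes in $\mathcal L$ with the same $\kappa_2,\dots,\kappa_N$. Lemma 1 applies to $\Delta=\Lambda^{(1)}-\Lambda^{(2)}$. By part (a) and (9), $|\Phi_1-\Phi_2|\lesssim e^{-\alpha\sqrt N}$ on $\mathcal R$. By the maximum principle, the same bound holds after division by $z(z-1)$. So the range $|u|\le U$ in (8) is negligible for any $x\in[x_1,x_2]$.

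If $\sigma=0$, take $x=1/2$. There $|\Phi_i|\le1$, and the range $|u|>U$ contributes $O(1/U)=O(1/\log N)$.

If $\sigma>0$, take $x=x_0$. By conjugation it is enough to consider $u\ge U$. In (9), integrate from $0$ to $x_0+iU$ and then vertically. Since $\lambda(t)\ge\lambda(u)(1+\beta(u-t))$ for $t\le u$, Lemma 1 gives
$$
|D(z)|\lesssim|z|^2e^{-\alpha\sqrt N}+\int_U^u(u-t)\lambda(t)^{-1/2}e^{-\lambda(t)}dt
\lesssim|z|^2e^{-\alpha\sqrt N}+\lambda(u)^{-5/2}e^{-\lambda(u)} .
$$
On this range $|z(z-1)|\gtrsim L^2$. Equations (8), (9) and (15) now yield
$$|C^{(1)}-C^{(2)}|\lesssim L^{-2}\,L^{-3}\,\mathcal E_N .$$
This bounds $R_N$, because a rule may quote the price of any member of $\mathcal L$ with the given cumulants. It also bounds the error of (6), because $X^{(m)}$ is such a member.

For the lower bound we construct a perturbation that the cumulants do not detect and that is concentrated at the frequency $u_*$.

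**Lemma 2.** *Let $s>0$. There is a real function $h$, with transform $H(z)=\int e^{zy}h(y)dy$, such that:*

*(a) $H$ vanishes to order at least $N+1$ at $0$, and $H(1)=0$;*

*(b) $\int\rho|h|\,dy\lesssim L^{5/2}$ and $\int y^2\rho|h|\,dy\lesssim L^{9/2}$;*

*(c) if $A_N$ is uniformly bounded on the line $z=x_0+iu$, satisfies $A_N(\bar z)=\overline{A_N(z)}$, and tends to $1$ uniformly on $|u-u_*|\le1$, then*
$$
\int_{-\infty}^\infty A_N(z)\,e^{s^2z(z-1)/2+(1-z)k}\,\frac{H(z)}{z(z-1)}\,du\gtrsim L^{-1/2}\mathcal E_N .
$$

*Proof.* Let $z_*=x_0+iu_*$, and let $\omega$ be a number of modulus one, to be chosen below. Define
$$
H(z)=z(z-1)\,w(z)^N\Big(\omega e^{(z-z_*)^2}+\bar\omega e^{(z-\bar z_*)^2}\Big),\qquad
h(y)=\frac1{2\pi}\int H(x+it)e^{-(x+it)y}dt .
$$
The function $H$ is analytic for $-2b<x<2a$ and has gaussian decay in $t$. Hence $h$ does not depend on $x$ in this range, and its transform is $H$. It is real because $H(\bar z)=\overline{H(z)}$. Part (a) is clear.

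By (12), the first three derivatives of $N\theta_\pm(t)$ are $O(Ne^{-\beta|t|})$, and hence $O(Le^{\beta||t|-u_*|})$. So for $x\in\{a,-b\}$ and $0\le j\le3$,
$$|H^{(j)}(x+it)|\lesssim L^{2+j}e^{-(|t|-u_*)^2/2}.$$
Plancherel's theorem gives $\|y^je^{xy}h\|_2\lesssim L^{2+j}$. By Cauchy–Schwarz,
$$\|f\|_1\le(\pi/L)^{1/2}\big(L^2\|f\|_2^2+\|yf\|_2^2\big)^{1/2}.$$
Taking $f=e^{xy}h$ and $f=y^2e^{xy}h$ proves (b).

By conjugation symmetry, the integral in (c) equals $2\operatorname{Re}\int A_N\,g\,du$, where
$$
g(u)=\omega\,e^{s^2z(z-1)/2+(1-z)k}\,w(z)^N\,e^{-(u-u_*)^2}.
$$
Choose $\omega$ so that $g(u_*)>0$. The range $|u|\le U$ is negligible by (14). The range $u\le-U$ contributes $O(e^{-u_*^2}L^{-1/2}\mathcal E_N)$ by (13) and (15).

For $u\ge U$ we have $|g|\asymp e^{-s^2u^2/2-\lambda(u)-\tau^2}$. By (15), the integral of $|g|$ over $|\tau|\le L^{-1/3}$ is of order $L^{-1/2}\mathcal E_N$, and the rest is of smaller order. On this interval the derivative of $\arg g$ is $s^2(x_0-\tfrac12)-k+o(1)$, by (13). Thus $\arg g=o(1)$ and $A_N=1+o(1)$ there, which proves (c). ∎

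**Lower bound in Theorem 3.** Let $h_+$ and $h_-$ be the positive and negative parts of $h$. Take the two processes with volatility $\sigma$ and Lévy densities $\delta h_+$ and $\delta h_-$, where $\delta=\delta_0L^{-9/2}$. By Lemma 2(b), both lie in $\mathcal L$ if the constant $\delta_0$ is small. By Lemma 2(a), $\psi_1-\psi_2=\delta H$, and they have the same $\kappa_2,\dots,\kappa_N$.

Let $J_1,J_2$ be the integral terms of (2) for these processes. Then
$$
\Phi_1-\Phi_2=T\delta\,A_N(z)\,e^{s^2z(z-1)/2}H(z),\qquad A_N=\int_0^1e^{T(tJ_1+(1-t)J_2)}dt .
$$
On the central line $\operatorname{Re}J_i(z)\le J_i(x_0)\lesssim1$, so $A_N$ is bounded. For $|u-u_*|\le1$,
$$|J_i(z)|\lesssim\delta\,|z|\int\rho|h|\,dy\lesssim L^{-1},$$
so $A_N\to1$ there. Equation (8) and Lemma 2(c) give
$$C^{(1)}-C^{(2)}\gtrsim\delta L^{-1/2}\mathcal E_N\asymp L^{-5}\mathcal E_N .$$
Every rule errs by at least half this amount on one of the two processes. This completes the proof of Theorem 3. ∎

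## 6. General returns

At a single maturity the Lévy assumption can be dropped. Fix $s\ge0$ and $M>2$. Let $\mathcal G$ be the class of laws
$$
X_T=sZ-\frac{s^2}2+Y,\qquad Ee^Y=1,\qquad E\rho(Y-EY)\le M,
$$
where $Z$ is standard normal and $Y$ is independent of $Z$ and otherwise arbitrary. For $s=0$ this includes stochastic volatility models such as Heston's, whenever the stated moments are finite.

The cumulants of $X_T$ of orders $2,\dots,N$ determine the central moments of $Y$ up to order $N$. For $N=2m-1\ge3$, let $\sum_ip_i\delta_{y_i}$ be the Gauss rule of the law of $Y-EY$. The corresponding price is the finite sum
$$
\widetilde C_m=\sum_ip_i\,C^{\rm BS}\!\left(\frac{S_0e^{y_i}}{\sum_jp_je^{y_j}},\ s\right), \tag{17}
$$
where $C^{\rm BS}(S,0)=(S-Ke^{-rT})_+$. It comes from a probability law with the correct forward, so it is free of arbitrage across strikes. Define $\widetilde R_N$ as in (7), with $\mathcal G$ in place of $\mathcal L$ and the cumulants of $X_T$ as data.

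**Theorem 4.** *For every law in $\mathcal G$ we have $|C-\widetilde C_m|\le2\widetilde R_{2m-1}$. If $s>0$, then $\widetilde R_N\asymp L^{-3}\mathcal E_N$. If $s=0$, then $\widetilde R_N=O(1/\log N)$.*

*Proof.* The Gauss rule is a centred probability measure and satisfies (4). So the law behind (17) belongs to $\mathcal G$, and the first claim follows as in Theorem 1.

For the upper bounds, take two members of $\mathcal G$ with the same cumulants. Let $\phi_i$ be the transform of $Y_i-EY_i$, and let $F=\phi_1-\phi_2$. Lemma 1 applies to $F$. We have $1\le\phi_i(1)\le M$ and $\Phi_i=e^{s^2z(z-1)/2}\phi_i(z)\phi_i(1)^{-z}$, whence
$$|\Phi_1-\Phi_2|\lesssim e^{-s^2u^2/2}\big(|F(z)|+|z||F(1)|\big).$$
As before, the range $|u|\le U$ in (8) is negligible, and for $s=0$ the rest is $O(1/U)$. For $s>0$ the term containing $F(1)$ is negligible by Lemma 1(a). Lemma 1(b) and (15) bound the remaining term by a constant times $L^{-2}L^{-1}\mathcal E_N$.

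For the lower bound, take $\delta=\delta_0L^{-5/2}$. By Lemma 2(a), the measures $\delta h_\pm\,dy$ have the same moments of orders $0,\dots,N$ and the same integral of $e^y$. By Lemma 2(b), their norms are $O(\delta_0)$. Complete both to probability measures by the same atom, placed so that $Ee^Y=1$. Its position and the common mean are $O(\delta_0)$. Therefore $E\rho(Y-EY)=2+O(\delta_0)\le M$ for small $\delta_0$.

The two laws have the same cumulants up to order $N$, and $\Phi_1-\Phi_2=\delta e^{s^2z(z-1)/2}H$. Lemma 2(c) with $A_N=1$ gives a price difference $\gtrsim L^{-3}\mathcal E_N$. ∎

## 7. Conclusion

We have extended the Edgeworth price of [3] to an arbitrary number of cumulants. The new price is always free of arbitrage and converges for exponential tails. It comes from an explicit jump-diffusion, which supplies a microscopic process of the kind asked for in [3], to the accuracy of the expansion. On the classes considered, no rule based on the same data can improve its worst-case error by more than a factor of two. With a gaussian component, that error is now known up to a constant.

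These are worst-case results for exact cumulants. Smaller classes, such as that of [9], may allow faster convergence. We have not tested the formulas on market smiles or on hedging. It would be interesting to find the optimal number of cumulants when they are estimated from noisy quotes.
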